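# Every locally decidable topos is the spectrum of its C\*-category of Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved that a Boolean locally separated topos $\mathcal T$ classifies the normal non-degenerate representations of its symmetric monoidal C\*-category $\mathcal H(\mathcal T)$ of Hilbert spaces. We remove both hypotheses. Using only the symmetric monoidal $*$-structure of $\mathcal H(\mathcal T)$, we define *good* representations, and we prove that $\mathcal T$ classifies them if and only if $\mathcal T$ is locally decidable. This answers two questions of Henry. His original formulation extends to a large class of non-Boolean toposes, but it is false for Boolean toposes in general. Under a countability assumption, normality is automatic.

## 1. Introduction

### 1.1 Known results

For a Grothendieck topos $\mathcal T$, let $\mathcal H(\mathcal T)$ be the symmetric monoidal C\*-category of internal Hilbert spaces and globally bounded adjointable maps. A geometric morphism $f:\mathcal E\to\mathcal T$ induces $f^\sharp:\mathcal H(\mathcal T)\to\mathcal H(\mathcal E)$, by pullback and separated completion.

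Henry [H, 5.5, 5.8] proved that if $\mathcal T$ is **Boolean and locally separated**, then $f\mapsto f^\sharp$ identifies geometric morphisms with normal non-degenerate representations of $\mathcal H(\mathcal T)$. He proved the same for the subcategory $\mathcal H^{red}(\mathcal T)$ of square-integrable spaces. I know of no later extension of this theorem.

A topos is *locally decidable* if every object is a quotient of a decidable object. Examples are all Boolean toposes, all localic toposes, and the toposes of equivariant sheaves of Hausdorff étale groupoids. In [H, §8], Henry observes without a detailed proof that such a topos embeds in the stack of representations of $\mathcal H(\mathcal T)$. He asks whether the "good" representations forming the image can be axiomatized, and whether this can be done in the language of symmetric monoidal C\*-categories.

Related reconstruction theorems are known for finite groupoids [V], proper Lie groupoids [T], and Roelcke-precompact non-archimedean Polish groups [B].

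We will encode bases by Frobenius algebras. This is due to Coecke, Pavlovic and Vicary [CPV] in finite dimension, and to Abramsky–Heunen [AH] and Poinsot [P] for ordinary infinite-dimensional Hilbert spaces. Heunen and Reyes [HR] treat the unital case over a locally compact space and leave its H\*-algebra (non-unital) analogue open.

### 1.2 Definitions

A Hilbert space is *inhabited* if, internally, it has a vector of positive norm. A *tensor subcategory* $\mathcal C\subseteq\mathcal H(\mathcal T)$ is a full subcategory closed under isomorphism and $\otimes$. It need not contain the unit.

A *representation* of $\mathcal C$ in $\mathcal E$ is a linear $*$-functor $\rho:\mathcal C\to\mathcal H(\mathcal E)$ with natural unitaries $\rho H\otimes\rho K\cong\rho(H\otimes K)$, compatible with associativity and symmetry. We require that, internally in $\mathcal E$, some $\rho H$ is inhabited, where $H$ ranges over some set of objects. If $\mathcal C$ contains the unit, this is just a symmetric monoidal $*$-functor (Remark 4.2). As in [H], a *morphism* of representations is a natural family of linear isometries $v_H$ with $v_{H\otimes K}=v_H\otimes v_K$. The $v_H$ need not have adjoints.

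For an increasing net $0\le a_i\le a$ in $\operatorname{End}(H)$, write $a_i\uparrow a$ if, internally,
$$\forall h\ \forall\varepsilon>0\ \exists i\quad \langle h,(a-a_i)h\rangle<\varepsilon .$$
A representation is *normal* if it preserves this relation, and *sequentially normal* if it does so for sequences. It is *non-degenerate* if it preserves inhabited spaces. For $\mathcal H(\mathcal T)$ with $\mathcal T$ Boolean these are Henry's notions, because suprema are then computed internally [H, §3].

The next definition is purely algebraic and makes sense in any symmetric monoidal C\*-category. We write $\sigma$ for the symmetry.

**Definition.**

1. A *basis object* is an object $A$ with a coassociative, cocommutative morphism $\Delta:A\to A\otimes A$ such that $\Delta^*\Delta=1$ and $\Delta\Delta^*=(\Delta^*\otimes1)(1\otimes\Delta)$.
2. A *section* of $H$ over $A$ is a morphism $s:A\to A\otimes H$ with $(\Delta\otimes1)s=(1\otimes s)\Delta$.
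3. The *Gram operator* of sections $s,t$ of $H$ over $A,B$ is
$$[s,t]=(s^*\otimes1_B)(1_A\otimes\sigma_{B,H})(1_A\otimes t)\in\operatorname{End}(A\otimes B).$$
4. A family $(s_i)$ of sections of $H$ is *spanning* if it has the following extension property. Let $(s_i')$ be sections of any object $H'$, over the same basis objects, with $[s_i',s_j']=[s_i,s_j]$ for all $i,j$. Then for every section $t$ of $H$ there is a section $t'$ of $H'$, over the same basis object as $t$, with $[t',t']=[t,t]$ and $[s_i',t']=[s_i,t]$ for all $i$.

### 1.3 New results

**Theorem A.** *In any topos, the basis objects are exactly the spaces $\ell^2X$ with $X$ decidable and $\Delta e_x=e_x\otimes e_x$. The sections of $H$ over $\ell^2X$ are exactly the operators $\hat s:e_x\mapsto e_x\otimes s(x)$, for globally bounded maps $s:X\to H$.*

We therefore identify sections with bounded maps from decidable objects. A family of maps into $H$ is *total* if, internally, their values span a dense subspace.

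A representation of $\mathcal H(\mathcal T)$ in $\mathcal E$ is **good** if it sends spanning families to total families. In a locally decidable topos, spanning and total families of sections coincide (Lemma 3.1). So if $\mathcal E$ is locally decidable, for instance localic, goodness means preservation of spanning families. The condition plays the role of tameness in Lurie's Tannaka duality [L].

A tensor subcategory $\mathcal C$ is *ample* if the decidable $X$ with $\ell^2X\in\mathcal C$ generate $\mathcal T$. This forces $\mathcal T$ to be locally decidable. A representation of an ample $\mathcal C$ is called good if it preserves total families of sections.

**Theorem B (main theorem).** *For a Grothendieck topos $\mathcal T$, the following are equivalent.*

1. *$\mathcal T$ is locally decidable.*
2. *For every topos $\mathcal E$, the assignment $f\mapsto f^\sharp$ is an equivalence from $\operatorname{Geom}(\mathcal E,\mathcal T)$ to the category of good representations of $\mathcal H(\mathcal T)$ in $\mathcal E$.*

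*In this case (2) also holds with $\mathcal H(\mathcal T)$ replaced by any ample subcategory.*

**Corollary C.** *If $\mathcal T$ and $\mathcal T'$ are locally decidable, every symmetric monoidal $*$-equivalence $\mathcal H(\mathcal T)\to\mathcal H(\mathcal T')$ comes from an essentially unique equivalence of toposes. In particular, every non-archimedean Polish group is determined up to topological isomorphism by its symmetric monoidal C\*-category of unitary representations.*

To compare with Henry's conditions, call an inhabited decidable object $Z$ a *cut-off object* if, for every decidable $Y$, the subobjects
$$\{(z,y):|\langle\varphi(z),e_y\rangle|>0\},\qquad \varphi:Z\to\ell^2Y\text{ a section},$$
cover $Z\times Y$.

**Theorem D.**

1. *Let $\mathcal C$ be ample and contain $\ell^2Z$ for a cut-off object $Z$. For a representation $\rho$ of $\mathcal C$, the following are equivalent: $\rho$ is good; $\rho$ is normal and non-degenerate; $\rho$ is normal and $\rho(\ell^2Z)$ is inhabited.*
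2. *Cut-off objects exist in Boolean locally separated toposes, and in the topos of any Hausdorff étale groupoid with completely regular unit space.*
3. *For the Boolean topos $\mathcal T$ of continuous $\operatorname{Aut}(\mathbb Q,<)$-sets, there is a normal non-degenerate representation of $\mathcal H(\mathcal T)$ in $\mathbf{Set}$ that does not come from a point.*

Parts (1) and (2), with Theorem B, contain both of Henry's theorems. Part (3) shows that his conditions must be changed if local separation is dropped.

An object is *hereditarily Lindelöf* if every family of its subobjects has a countable subfamily with the same union. Suppose that the subobjects of a cut-off object $Z$ generate $\mathcal T$ and that $Z\times Z$ is hereditarily Lindelöf. This holds for every second countable locally compact Hausdorff étale groupoid. Call an object *countable* if it is covered by countably many subobjects of $Z$. Let $\mathcal H_{sep}(\mathcal T)$ consist of the Hilbert spaces having a total section with countable domain.

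**Theorem E (automatic normality).**

1. *In any topos, every representation of a tensor subcategory containing $\mathbb C$ and $\ell^2\mathbb N$ is sequentially normal.*
2. *Under the assumptions just stated, $\mathcal T$ classifies the symmetric monoidal $*$-functors $\rho$ on $\mathcal H_{sep}(\mathcal T)$ for which $\rho(\ell^2Z)$ is inhabited. No continuity hypothesis is needed.*

We do not characterize abstractly the categories of the form $\mathcal H(\mathcal T)$, which is a further question of [H, §8].

## 2. Conventions

Externally we use ordinary set theory. Internal arguments are intuitionistic and use only finite choice. Scalars are Dedekind complex numbers, completeness refers to Cauchy approximations, and inner products are linear in the second variable. Arrows of $\operatorname{Geom}(\mathcal E,\mathcal T)$ are natural transformations of inverse image functors.

We use three constructive facts about reals. If $x<y$, then $x<z$ or $z<y$. If a finite sum is positive, then one of its terms is positive. The negation of $x>y$ is $x\le y$. We also use the following.

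**(2.1)** If $(h_i)$ is total in $H$ and $(k_i)$ is a family in $K$ with the same inner products, there is a unique linear isometry $h_i\mapsto k_i$. It is unitary if $(k_i)$ is total.

**(2.2)** If $(h_i)$ is total and $\|h\|>0$, then $|\langle h_i,h\rangle|>0$ for some $i$.

**(2.3)** The functor $f^\sharp$ preserves totality, inhabitedness and the relation $a_i\uparrow a$. Indeed, these are geometric conditions (use coefficients in $\mathbb Q[i]$), and $f^*H$ has dense image in $f^\sharp H$. In particular $f^\sharp\ell^2X=\ell^2f^*X$.

**(2.4)** An internal self-adjoint operator $0\le L\le1$ has a positive, contractive functional calculus $g\mapsto g(L)$ for external continuous functions $g:[0,1]\to\mathbb R$.

We recall why (2.4) is constructive. The identity $L(1-L)=L(1-L)L+(1-L)L(1-L)$ shows that every $L^i(1-L)^j$ is positive. By Bernstein's theorem, a rational polynomial that is strictly positive on $[0,1]$ is a non-negative rational combination of the $t^i(1-t)^j$. Applying this to $r^2-P^2$ gives $\|P(L)\|\le r$ whenever $|P|<r$ on $[0,1]$. Now use Weierstrass approximation and completeness.

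## 3. Basis objects

**Proof of Theorem A.** Each $\ell^2X$ is a basis object, as one checks on generators. Conversely, let $(A,\Delta)$ be a basis object. We work internally. Call $e\in A$ *copyable* if $\|e\|=1$ and $\Delta e=e\otimes e$.

*Step 1: multiplication operators.* The product $ab=\Delta^*(a\otimes b)$ is commutative and associative, and $\|ab\|\le\|a\|\|b\|$. Products are total in $A$, since $\Delta^*\Delta=1$. The operator $L_a:b\mapsto ab$ has adjoint $L_a^*=(\langle a,-\rangle\otimes1)\Delta$. The last axiom of a basis object and cocommutativity give
$$\Delta(ab)=(L_a\otimes1)\Delta b=(1\otimes L_a)\Delta b. \tag{3.1}$$
Hence $L_a^*L_b=L_bL_a^*$. In particular each $L_a$ is normal, as in [P]. Moreover $L_a^*L_bc=L_a^*L_cb=L_cL_a^*b$, so
$$L_a^*L_b=L_{L_a^*b}. \tag{3.2}$$

*Step 2: idempotents.* Let $p^2=p$. Normality gives $\|L_p^*(1-L_p)c\|=\|L_p(1-L_p)c\|=0$, so $L_p^*=L_p^*L_p$ and $L_p$ is an orthogonal projection. We have $\|p\|\le\|p\|^2$, and either $\|p\|<1$ or $\|p\|>0$. Therefore
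$$p=0\quad\text{or}\quad\|p\|\ge1. \tag{3.3}$$
If $q$ is an idempotent with $pq=q$, then $p-q$ is an idempotent orthogonal to $q$.

*Step 3: approximate spectral projections.* Fix $h$ with $\|h\|\le1$. Put $k=L_h^*h$ and $L=L_k=L_h^*L_h$. Then $\|k\|\le1$ and $0\le L\le1$.

*Claim.* For rationals $0<\alpha<\beta$ and $0<\delta\le1/8$, there are an idempotent $q$ and a continuous $g:[0,\infty)\to[0,1]$, equal to $0$ on $[0,\alpha]$ and to $1$ on $[\beta,\infty)$, such that
$$\|L_q-g(L)\|\le4\delta .$$

For continuous $g$ vanishing near $0$, put $g[k]=(g/t)(L)\,k$. Since $L$ commutes with every $L_c$, we have $L_{g[k]}=g(L)$. Hence $g[k]\,g'[k]=(gg')[k]$.

Divide $[\alpha,\beta]$ into $N>(\alpha\delta)^{-2}$ equal intervals. Let $g_j$ be $0$ to the left of the $j$-th interval, $1$ to its right, and affine on it. The functions $b_j=g_j-g_j^2$ take values in $[0,1]$, vanish on $[0,\alpha]$, and have pairwise product zero. Thus
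$$\sum_j\|b_j[k]\|^2=\Big\langle k,\sum_j(b_j/t)^2(L)\,k\Big\rangle\le\alpha^{-2}<N\delta^2 .$$
So $\|b_j[k]\|<\delta$ for some $j$. For this $j$ put $g=g_j$, $a=g[k]$ and $r=a-a^2=b_j[k]$. Define
$$z=\sum_{n\ge1}\binom{2n}{n}r^n,\qquad q=a+az-\tfrac12z .$$
Then $\|z\|\le4\delta/(1-4\delta)\le8\delta$. In the unitization of $A$ we have
$$2q-1=(2a-1)(1+z),\qquad(2a-1)^2=1-4r,\qquad(1+z)^2=(1-4r)^{-1}.$$
Hence $q^2=q$. Also $\|q-a\|=\|(g(L)-\tfrac12)z\|\le4\delta$. This proves the claim.

*Step 4: idempotents are total.* Let $D$ be their closed span. Apply the claim to the intervals $[j/m,(j+1)/m]$ for $1\le j\le m$, obtaining $q_j$ and $g_j$. On $[0,1]$ we have $|t-\frac1m\sum g_j(t)|\le2/m$. Therefore
$$\Big\|L-\frac1m\sum_jL_{q_j}\Big\|\le\frac2m+4\delta .$$
Products of idempotents are idempotent, so $L_h^*L_hp\in D$ for every idempotent $p$. By scaling and polarization, $L_a^*L_bp\in D$ for all $a,b$. Taking $a=p$ gives $pA\subseteq D$.

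Next apply the claim to $[\eta,2\eta]$. For $c\in A$,
$$\|(1-g(L))(hc)\|^2=\langle c,L(1-g(L))^2c\rangle\le2\eta\|c\|^2 .$$
Thus $\|hc-qhc\|\le(\sqrt{2\eta}+4\delta)\|c\|$, and $qhc\in D$. So $D$ contains all products, and $D=A$.

*Step 5: every idempotent $p$ is a finite sum of copyable vectors.* We use induction on an integer exceeding $d=\|p\|^2$. By (3.3) we may assume $d\ge1$. Put
$$w=\Delta p-d^{-1}p\otimes p .$$
Since $\langle p\otimes p,\Delta p\rangle=d$, we have $w\perp p\otimes p$ and $\|w\|^2=d-1$. By (3.1), $(L_p\otimes L_p)w=w$.

Suppose $d>1$. By Step 4 and (2.2), there are idempotents $q,q'$ with $|\langle q\otimes q',w\rangle|>0$. We may replace them by $pq$ and $pq'$. They have positive norm and are not both equal to $p$. Applying (3.3) to $q$, $q'$, $p-q$ and $p-q'$, we find that $p$ is an orthogonal sum of two idempotents of norm at least $1$. Each has squared norm at most $d-1$, and in particular $d\ge2$.

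Now either $d>1$ or $d<2$. In the first case, apply the induction hypothesis to the two summands. In the second case $d>1$ is impossible, so $d=1$ and $w=0$. Then $p$ is copyable.

*Step 6: conclusion.* Let $X$ be the object of copyable vectors. It is total by Steps 4 and 5. For $e,e'\in X$,
$$\langle e,e'\rangle=\langle\Delta e,\Delta e'\rangle=\langle e,e'\rangle^2 .$$
This number has modulus $<1$ or $>0$, so it is $0$ or $1$. In the first case $e\ne e'$, and in the second $e=e'$. Thus $X$ is decidable and orthonormal, and $A=\ell^2X$ with the stated $\Delta$.

For bounded $s:X\to H$, the operator $\hat s$ is bounded, has adjoint $e_x\otimes h\mapsto\langle s(x),h\rangle e_x$, and is a section. Conversely, a section $u$ satisfies $(\Delta\otimes1)ue_x=e_x\otimes ue_x$. Applying $\Delta^*\otimes1$ gives $ue_x=(L_{e_x}\otimes1)ue_x$. As $L_{e_x}$ is the projection onto $\mathbb Ce_x$, we get $ue_x=e_x\otimes s(x)$ for a unique $s(x)$, of norm at most $\|u\|$. ∎

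Evaluation on generators shows that $[\hat s,\hat t\,]$ multiplies $e_x\otimes e_y$ by $\langle s(x),t(y)\rangle$.

**Lemma 3.1.** *In any topos, a family $(s_i)$ of sections of $H$ is spanning if and only if its closed span $K$ contains the values of every section of $H$. Every $H$ has a spanning family. In a locally decidable topos, a family of sections is spanning if and only if it is total.*

*Proof.* Suppose every section takes values in $K$. Given $(s_i')$ as in the definition, (2.1) gives an isometry $u:K\to H'$ with $us_i=s_i'$. Take $t'=ut$. It is a section by Theorem A, whether or not $u$ has an adjoint.

Conversely, apply the extension property with $H'=K$ and $s_i'=s_i$. Then $t(y)-t'(y)\perp K$, $t'(y)\in K$ and $\|t'(y)\|=\|t(y)\|$. By Pythagoras, $t(y)=t'(y)\in K$.

The images of sections form a set of subobjects of $H$. Choosing one section for each image gives a spanning family.

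If the topos is locally decidable, take an epimorphism $s:X\to H$ with $X$ decidable. Its restrictions to the subobjects $\{\|s\|<n\}$ are sections covering $H$. This gives the last assertion. ∎

## 4. The functor underlying a representation

Let $\rho$ be any representation of a tensor subcategory $\mathcal C$. It preserves basis objects, sections and Gram operators. Like every $*$-functor of C\*-categories, it is contractive.

Let $X$ be decidable with $\ell^2X\in\mathcal C$, and let $FX$ be the object of copyable vectors of $\rho(\ell^2X)$. By Theorem A, $\rho(\ell^2X)=\ell^2FX$. Each section $s:X\to H$ with $H\in\mathcal C$ gives a section $s_\rho:FX\to\rho H$, defined by $\widehat{s_\rho}=\rho(\hat s)$. We write $e$ for the section $x\mapsto e_x$.

**Lemma 4.1.** *Let $s,t$ be sections with domain $X$.*

- *(a) We have $e_\rho=e$, $(Ts)_\rho=\rho(T)s_\rho$ for $T$ in $\mathcal C$, and $(s\otimes t)_\rho=s_\rho\otimes t_\rho$ for the pointwise tensor product.*
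- *(b) If $s,t$ have the same target and $|\langle s,t\rangle-\lambda|\le r$ on $X$ for constants $\lambda,r$, then $|\langle s_\rho,t_\rho\rangle-\lambda|\le r$ on $FX$.*
- *(c) $F$ is a functor, and $(s\circ g)_\rho=s_\rho\circ Fg$.*
- *(d) $F$ preserves binary products.*

*Proof.* (a) Apply $\rho$ to the identities $\hat e=\Delta$, $\widehat{Ts}=(1\otimes T)\hat s$ and $\widehat{s\otimes t}=(\hat s\otimes1)\hat t$.

(b) The hypothesis says that $\|\hat s^*\hat t-\lambda\|\le r$, and $\rho$ is contractive.

(c) For $g:W\to X$, the section $eg$ has copyable values. By (a) and (b), so does $(eg)_\rho$. Thus $(eg)_\rho=e\circ Fg$ for a unique $Fg:FW\to FX$. Following [H, §6.2], put $\Gamma_g=\widehat{eg}$, so that $\rho(\Gamma_g)=\Gamma_{Fg}$. On generators one checks
$$\widehat{sg}=(\Gamma_g^*\otimes1)(1\otimes\hat s)\Gamma_g .$$
Applying $\rho$ gives $(sg)_\rho=s_\rho\circ Fg$. Taking $s=eg'$ gives $F(g'g)=Fg'\circ Fg$. Identities are preserved by (a).

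(d) Let $U:\ell^2(X\times Y)\to\ell^2X\otimes\ell^2Y$ be the canonical unitary, so that $Ue=e\pi_1\otimes e\pi_2$. By (a) and (c), $\rho(U)e_z=e_{F\pi_1z}\otimes e_{F\pi_2z}$. Since $\rho(U)$ is unitary, $(F\pi_1,F\pi_2)$ is injective, and it is surjective by (2.2). ∎

For $\rho=f^\sharp$ we have $F=f^*$, and $s_\rho$ is the composite $s_f:f^*X\to f^*H\to f^\sharp H$.

**Remark 4.2.** Suppose $\mathbb C\in\mathcal C$. The basis object $\rho\mathbb C$ has unitary $\Delta$, so $F1$ is subterminal. Since $\rho H\cong\rho\mathbb C\otimes\rho H$ and some $\rho H$ is inhabited, $F1=1$. The resulting unitaries $\rho H\to\rho\mathbb C\otimes\rho H\to\rho H$ are idempotent by associativity, hence are identities. Thus $\rho$ preserves the unit. Morphisms preserve copyable vectors, so they respect the unit too.

## 5. Proof of Theorem B and Corollary C

### 5.1 Reconstruction from an ample subcategory

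Let $\mathcal C$ be ample. If $\mathcal T$ is locally decidable, this includes $\mathcal C=\mathcal H(\mathcal T)$, and the two definitions of "good" agree by Lemma 3.1.

Choose a small full generating subcategory $\mathcal S\subseteq\mathcal T$, closed under binary products, consisting of decidable objects $X$ with $\ell^2X\in\mathcal C$. For each $H\in\mathcal C$, the sections with domain in $\mathcal S$ cover $H$, so they are total. The objects of $\mathcal S$ also cover $1$. By (2.3), each $f^\sharp$ therefore restricts to a good representation of $\mathcal C$.

We use Diaconescu's theorem and the comparison lemma [MM, VII.7–9 and Appendix]. They say that $f\mapsto f^*|_{\mathcal S}$ is an equivalence from $\operatorname{Geom}(\mathcal E,\mathcal T)$ to the category of functors $F:\mathcal S\to\mathcal E$ that preserve families jointly epic in $\mathcal T$ and satisfy the following, internally in $\mathcal E$:

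- (i) some $FX$ is inhabited;
- (ii) any $x\in FX$ and $y\in FY$ come from a single $w\in FW$ along maps $W\to X$ and $W\to Y$;
- (iii) if $g,g':X\to Y$ and $Fg(x)=Fg'(x)$, then $x$ is in the image of $Fu$ for some $u:W\to X$ with $gu=g'u$.

Let $\rho$ be a good representation, and let $F$ be its functor from §4.

*Step 1: $F$ defines a geometric morphism.* By (2.2), maps $g_i:X_i\to Y$ between decidable objects are jointly epic exactly when the sections $eg_i$ are total in $\ell^2Y$. So $F$ preserves jointly epic families.

For (i), some $\rho H$ is inhabited, and the sections $s_\rho$, for $s:X\to H$ with $X\in\mathcal S$, are total in it. Apply (2.2). Condition (ii) follows from Lemma 4.1(d).

For (iii), decidability of $Y$ lets us cover $X$ by maps $u:W\to X$ in $\mathcal S$ of two kinds: those with $gu=g'u$, and those with $\langle egu,eg'u\rangle=0$. For the second kind, Lemma 4.1(b,c) shows that $F(gu)$ and $F(g'u)$ agree nowhere. The maps $Fu$ cover $FX$, so $x$ comes from one of the first kind.

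Hence there is $f:\mathcal E\to\mathcal T$ with $f^*|_{\mathcal S}\cong F|_{\mathcal S}$. We identify these functors.

*Step 2: $\rho\cong f^\sharp$.* Let $s,t:X\to H$ be sections with $X\in\mathcal S$, and let $\varepsilon>0$ be rational. Cover $X$ by maps $u:W\to X$ in $\mathcal S$ such that $|\langle su,tu\rangle-\lambda_u|\le\varepsilon$ for constants $\lambda_u\in\mathbb Q[i]$.

Apply Lemma 4.1(b,c) to both $\rho$ and $f^\sharp$. On the image of $Fu$, both $\langle s_\rho,t_\rho\rangle$ and $\langle s_f,t_f\rangle$ are within $\varepsilon$ of $\lambda_u$. These images cover $FX$ and $\varepsilon$ is arbitrary, so the two functions are equal.

For sections $s,t$ with different domains $X,Y\in\mathcal S$, apply this to $s\pi_1$ and $t\pi_2$. Lemma 4.1(d) gives
$$\langle s_\rho(x),t_\rho(y)\rangle=\langle s_f(x),t_f(y)\rangle\qquad(x\in FX,\ y\in FY).$$
The $s_f$ are total in $f^\sharp H$, and by goodness the $s_\rho$ are total in $\rho H$. So (2.1) gives a unitary
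$$\theta_H:f^\sharp H\to\rho H,\qquad s_f(x)\mapsto s_\rho(x).$$
It is natural by the rule for $Ts$ in Lemma 4.1(a). It is monoidal by the rule for tensor products, applied to $s\pi_1\otimes t\pi_2$.

*Step 3: full faithfulness.* Let $\alpha:f^*\to g^*$ be a natural transformation. The map $\alpha_H$ preserves all the relations $|\langle h,k\rangle-\lambda|<r$ with $\lambda\in\mathbb Q[i]$ and $r\in\mathbb Q$, so it preserves inner products. It therefore induces isometries $\alpha_H^\sharp:f^\sharp H\to g^\sharp H$. These form a morphism of representations, by naturality of $\alpha$ with respect to morphisms of $\mathcal C$ and the maps $H\times K\to H\otimes K$. They satisfy $\alpha^\sharp_Hs_f=s_g\alpha_X$. Taking $s=e$ shows that $\alpha^\sharp$ determines $\alpha$ on $\mathcal S$, and hence everywhere.

Conversely, let $v:f^\sharp\to g^\sharp$ be a morphism. For $X\in\mathcal S$, the isometry $v_{\ell^2X}$ is compatible with $\Delta$, so it restricts to a map $\alpha_X:f^*X\to g^*X$ on copyable vectors. Naturality of $v$ with respect to $\hat s$ gives
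$$v_Hs_f=s_g\alpha_X .$$
Taking $s=eu$ for $u$ in $\mathcal S$ shows that $\alpha$ is natural on $\mathcal S$. It therefore extends to $\alpha:f^*\to g^*$. Since the $s_f$ are total, $v=\alpha^\sharp$.

This proves (1)⇒(2) and the statement about ample subcategories.

### 5.2 Necessity of local decidability

Let $\mathcal T'\subseteq\mathcal T$ consist of the quotients of decidable objects. By [J], $\mathcal T'$ is a locally decidable topos, it is closed under subobjects in $\mathcal T$, and its inclusion is the inverse image of a geometric morphism $\gamma:\mathcal T\to\mathcal T'$. A complex-valued function on $X$ is given by a family of subobjects of $X$. So for $X\in\mathcal T'$, such functions are the same in both toposes.

Assume (2). We show that $\gamma^\sharp:\mathcal H(\mathcal T')\to\mathcal H(\mathcal T)$ is an equivalence.

It is faithful because, for each morphism $u$, it preserves the function $k\mapsto\|uk\|$.

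To see that it is full, let $u:\gamma^\sharp K\to\gamma^\sharp K'$. The subobjects
$$\{(k,k'):\|uk-k'\|<1/n\}\subseteq K\times K'$$
lie in $\mathcal T'$. There they define a Cauchy approximation in $K'$ for each $k$. Let $u_0k$ be its limit. Then $u_0$ is bounded and linear, has adjoint $(u^*)_0$, and satisfies $\gamma^\sharp u_0=u$.

Finally, let $H\in\mathcal H(\mathcal T)$, and choose a spanning family $s_i:X_i\to H$ by Lemma 3.1. By (2) the identity representation is good, so this family is total. Its inner products form a positive semidefinite kernel on $\coprod X_i\in\mathcal T'$. In $\mathcal T'$, let $K$ be the separated completion of the free vector space on $\coprod X_i$ for this kernel. By (2.1) and (2.3), $\gamma^\sharp K\cong H$.

An equivalence preserves and reflects spanning families. So $\mathcal H(\mathcal T)$ and $\mathcal H(\mathcal T')$ have the same good representations. By (2) and §5.1, composition with $\gamma$ is an equivalence $\operatorname{Geom}(\mathcal E,\mathcal T)\to\operatorname{Geom}(\mathcal E,\mathcal T')$ for every $\mathcal E$. By the Yoneda lemma $\gamma$ is an equivalence, so $\mathcal T$ is locally decidable. Theorem B is proved. ∎

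**Remark.** For a functor topos $[\mathcal D,\mathbf{Set}]$, no other definition of "good" could do better. Objects and arrows of $\mathcal D$ give points and transformations of points. If $ua=ub$ in $\mathcal D$, then $a^\sharp=b^\sharp$, because $u^\sharp$ consists of isometries. So faithfulness of $f\mapsto f^\sharp$ forces every arrow of $\mathcal D$ to be monic. The generators $\mathcal D(d,-)$ are then decidable.

### 5.3 Proof of Corollary C

A symmetric monoidal $*$-equivalence and its quasi-inverse preserve spanning families, so both are good. By Theorem B they are $f^\sharp$ and $g^\sharp$, for essentially unique $f$ and $g$. Full faithfulness shows that $f$ and $g$ are quasi-inverse.

Let $G$ be a non-archimedean Polish group, that is, a closed subgroup of the permutation group of $\mathbb N$. Let $BG$ be the Boolean topos of continuous $G$-sets. Its complex numbers are constant. So an internal Hilbert space is an inner product space with a unitary action having open stabilizers, and internal completeness says that it contains every vector of its completion with open stabilizer.

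Vectors with open stabilizer are dense in any continuous unitary representation: take the point of least norm in the closed convex hull of an orbit of a small open subgroup. Thus completion identifies $\mathcal H(BG)$ with the category of continuous unitary representations of $G$.

If $G$ and $G'$ have equivalent representation categories, then $BG\simeq BG'$. So $BG$ has points $p,p'$ whose topological automorphism groups are $G,G'$, and both send atoms to countable sets. Put $X=\coprod_nG/V_n$, where $(V_n)$ is a basis of open subgroups.

Say that tuples in $p^*X^n$ and $p'^*X^n$ *match* if they lie in the same atom of $X^n$. Every atom of $X^{n+1}$ projects onto an atom of $X^n$. Back-and-forth therefore gives a bijection $p^*X\to p'^*X$ under which all tuples match. It preserves each summand $G/V_n$ and the graphs of all maps between them. These summands generate $BG$, so $p\cong p'$. Hence $G\cong G'$. ∎

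## 6. Henry's conditions

**Lemma 6.1.** *Let $T_j:K_j\to H$ be morphisms of a tensor subcategory whose ranges are jointly total. If $\rho$ is normal, the ranges of the $\rho(T_j)$ are jointly total. For a countable family, sequential normality suffices.*

*Proof.* For a finite set $J$ of indices and $n\ge1$, put
$$b=n\sum_{j\in J}T_jT_j^*,\qquad u_{J,n}=1-(1+b)^{-1}.$$
This is an increasing net of positive contractions. In any topos, the ranges are total if and only if $u_{J,n}\uparrow1$.

Indeed, for $j\in J$ we have
$$\|(1-u_{J,n})T_j\|^2\le n^{-1}\|b(1+b)^{-2}\|\le n^{-1},$$
which gives one implication. For the other, $u_{J,n}h=b(1+b)^{-1}h$ lies in the span of the ranges, and $\|h-u_{J,n}h\|^2\le\langle h,(1-u_{J,n})h\rangle$.

Now $\rho(u_{J,n})$ is the net formed in the same way from the $\rho(T_j)$. For a countable family, this net has a cofinal sequence. ∎

**Proof of Theorem D(1).** A good representation is some $f^\sharp$, so it is normal and non-degenerate by (2.3). Non-degeneracy implies that $\rho(\ell^2Z)$ is inhabited.

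Now assume that $\rho$ is normal and $\rho(\ell^2Z)$ is inhabited. Then $FZ$ is inhabited. Let $s_i:Y_i\to H$ be a total family of sections in $\mathcal C$. For each section $\varphi:Z\to\ell^2Y_i$, put
$$T_{i,\varphi}=(\hat\varphi^*\otimes1_H)(1\otimes\hat s_i):\ell^2Z\otimes\ell^2Y_i\to\ell^2Z\otimes H .$$
On generators,
$$T_{i,\varphi}(e_z\otimes e_y)=\langle\varphi(z),e_y\rangle\,e_z\otimes s_i(y). \tag{6.1}$$
Since $Z$ is a cut-off object, every $e_z\otimes s_i(y)$ lies in one of the ranges. So the ranges are total.

By Lemma 6.1, the ranges of the $\rho(T_{i,\varphi})$ are total. These operators are given by (6.1) with $\varphi_\rho$ and $(s_i)_\rho$ in place of $\varphi$ and $s_i$. Hence the vectors $e_z\otimes(s_i)_\rho(y)$ are total in $\ell^2FZ\otimes\rho H$.

Internally, take $z_0\in FZ$ and apply the bounded surjection $\langle e_{z_0},-\rangle\otimes1$. It follows that the $(s_i)_\rho$ are total in $\rho H$. ∎

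**Proof of Theorem D(2).** Let $\mathcal T$ be Boolean, and let $Z$ be inhabited with $\mathcal T/Z$ separated. By [H, 4.1], $\mathcal T/Z$ is generated by objects of bounded finite cardinality. So $Z\times Y$ is covered by subobjects $U$ whose fibres over $Z$ are finite of bounded cardinality. The sections
$$\varphi(z)=\sum_{(z,y)\in U}e_y$$
show that $Z$ is a cut-off object. They are Henry's operators $V_U$.

Now let $G_1\rightrightarrows G_0$ be a Hausdorff étale groupoid, and let $Z$ be the equivariant sheaf $G_1$. It is inhabited, and it is decidable because $G_1$ is Hausdorff. Its subobjects generate the topos, and $\mathcal T/Z\simeq\operatorname{Sh}(G_0)$.

Under this equivalence $Z\times Y$ is a decidable sheaf on $G_0$. Given a germ over $x$, choose a local section $\tau$ representing it on an open set $U$. By complete regularity, choose a continuous $\chi:G_0\to[0,1]$ with $\chi(x)=1$ and closed support in $U$. Then $\chi e_\tau$, extended by zero, is a section $Z\to\ell^2Y$ with non-zero coefficient at that germ. ∎

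This recovers [H, 5.5]. To recover [H, 5.8], note that $\mathcal H^{red}(\mathcal T)$ is ample. For a separating bound $Z$, each of its objects $H$ admits morphisms from $\ell^2Z$ with jointly total ranges [H, 3.1, 4.2]. If $\rho$ is normal and one $\rho H$ is inhabited, Lemma 6.1 and (2.2) show that $\rho(\ell^2Z)$ is inhabited. So D(1) applies.

**Proof of Theorem D(3).** We apply the almost periodic functor of [H, 5.4] to a subgroup, chosen so that the result is non-degenerate.

Let $G=\operatorname{Aut}(\mathbb Q,<)$, and let $K$ be the pointwise stabilizer of $\mathbb Q_{\ge0}$. For a continuous unitary representation $H$ of $G$, let $\rho H$ be the closed span of its finite-dimensional $K$-invariant subspaces. Intertwiners and their adjoints preserve these subspaces. So restriction defines a normal $*$-functor.

*It is symmetric monoidal.* We use Henry's lemma: if a unitary representation $R$ of $K$ has no non-zero finite-dimensional subrepresentation, then neither does $R\otimes R'$. Indeed, such a subrepresentation $V$ would give a non-zero invariant vector in $R\otimes(R'\otimes\overline V)$. This is a Hilbert–Schmidt intertwiner $T$ into $R$, and $TT^*$ would have a non-zero finite-dimensional invariant eigenspace. Decomposing $H=\rho H\oplus(\rho H)^\perp$, and likewise $H'$, gives $\rho(H\otimes H')=\rho H\otimes\rho H'$.

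*It is non-degenerate.* A non-zero $H$ has a non-zero vector fixed by the pointwise stabilizer of a finite subset of $\mathbb Q$. Translate that subset into $\mathbb Q_{\ge0}$. The translated vector is fixed by $K$.

*It is not good.* If $O$ is an infinite $K$-orbit, then $\ell^2O$ has no non-zero finite-dimensional subrepresentation, because the diagonal of a finite-rank invariant projection is constant and summable. Hence $FX$ consists of the points of $X$ with finite $K$-orbit.

Let $Y=\{(a,b)\in\mathbb Q^2:a<b\}$. The map $g:Y\to\mathbb Q$, $g(a,b)=b$, is surjective. But $F\mathbb Q=\mathbb Q_{\ge0}$ and $FY=\{(a,b):0\le a<b\}$, so $Fg$ misses $0$. Thus $eg$ is total and $(eg)_\rho$ is not. By (2.3), $\rho$ does not come from a point. ∎

## 7. Automatic normality

**Proof of Theorem E(1).** We first show that $F\mathbb N=\mathbb N$. The morphisms $e_n:\mathbb C\to\ell^2\mathbb N$ are sent to pairwise orthogonal copyable vectors. This embeds $\mathbb N$ in $F\mathbb N$. Define
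$$s(n)=(n+1)^{-1/2}(e_0+\dots+e_n),\qquad P_k=1-\sum_{n<k}e_ne_n^* .$$
The operator $M=[\hat s,\hat e]$ multiplies $e_n\otimes e_m$ by $\langle s(n),e_m\rangle$. Hence
$$\|M(P_k\otimes1)\|\le(k+1)^{-1/2}. \tag{7.1}$$

Work internally in $\mathcal E$, and let $x\in F\mathbb N$. By Lemma 4.1(b), $\|s_\rho(x)\|=1$. So there are $y\in F\mathbb N$ and $k\in\mathbb N$ with
$$|\langle s_\rho(x),e_y\rangle|>(k+1)^{-1/2}.$$
If $x$ differed from each of $0,\dots,k-1$, we would have $\rho(P_k)e_x=e_x$. Evaluating $\rho(M(P_k\otimes1))$ at $e_x\otimes e_y$ would then contradict (7.1), since $\rho$ is contractive. As $F\mathbb N$ is decidable, $x$ is one of $0,\dots,k-1$. Thus $\rho(\ell^2\mathbb N)=\ell^2\mathbb N$, with $\rho(e_n)=e_n$.

Now let $a_n\uparrow a$ in $\operatorname{End}(H)$. We may assume $a_0=0$. Put $c_n=(a_{n+1}-a_n)^{1/2}$ and
$$V:H\to\ell^2\mathbb N\otimes H,\qquad Vh=\sum_ne_n\otimes c_nh .$$
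The series converges because $a_n\uparrow a$, and $\|Vh\|^2=\langle h,ah\rangle$. The map $e_n\otimes h\mapsto c_nh$ is adjoint to $V$ on finite sums, so it is bounded and extends to an adjoint. Thus $V$ is a morphism, with $V^*V=a$ and $(e_n^*\otimes1)V=c_n$.

For $h\in\rho H$, the vector $\rho(V)h\in\ell^2\mathbb N\otimes\rho H$ has components $\rho(c_n)h$. Therefore
$$\langle h,\rho(a)h\rangle=\|\rho(V)h\|^2=\sum_n\|\rho(c_n)h\|^2=\lim_n\langle h,\rho(a_n)h\rangle .$$
So $\rho(a_n)\uparrow\rho(a)$. ∎

**Proof of Theorem E(2).** The hereditary Lindelöf property passes to subobjects, quotients and countable coproducts. So it holds for $Z$, which embeds in $Z\times Z$, and for every countable object.

The object $Z\times Z$ is covered by subobjects of $Z$, hence by countably many of them. It follows that countable objects are closed under binary products. They include $1$, $\mathbb N$ and all subobjects of $Z$. Thus $\mathcal H_{sep}(\mathcal T)$ is ample and contains $\mathbb C$, $\ell^2\mathbb N$ and $\ell^2Z$.

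Every total family of maps into a space $K\in\mathcal H_{sep}(\mathcal T)$ has a countable total subfamily. To see this, take a total section $t:X\to K$ with $X$ countable. For each $n$, the object $X$ is the union, over finite subfamilies, of the subobjects on which $t(x)$ is within $1/n$ of the span of that subfamily. Countably many of these subobjects suffice. Take the union of the corresponding subfamilies over all $n$.

Let $\rho$ be a symmetric monoidal $*$-functor on $\mathcal H_{sep}(\mathcal T)$ with $\rho(\ell^2Z)$ inhabited. By E(1) it is sequentially normal. In the proof of D(1), the operators $T_{i,\varphi}$ have target $\ell^2Z\otimes H\in\mathcal H_{sep}(\mathcal T)$, so countably many of them already have total ranges. The countable case of Lemma 6.1 applies, and that proof shows that $\rho$ is good.

Conversely, every $f^\sharp$ sends $\ell^2Z$ to an inhabited space. Theorem B completes the proof. ∎

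## References

- [AH] S. Abramsky and C. Heunen, *H\*-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics*, arXiv:1011.6123.
- [B] R. Barritault, *Tannaka–Krein duality for Roelcke-precompact non-archimedean Polish groups*, arXiv:2403.20077.
- [CPV] B. Coecke, D. Pavlovic and J. Vicary, *A new description of orthogonal bases*, arXiv:0810.0812.
- [H] S. Henry, *Toward a non-commutative Gelfand duality: Boolean locally separated toposes and monoidal monotone complete C\*-categories*, arXiv:1501.07045.
- [HR] C. Heunen and M. L. Reyes, *Frobenius structures over Hilbert C\*-modules*, arXiv:1704.05725.
- [J] P. T. Johnstone, *Quotients of decidable objects in a topos*, Math. Proc. Cambridge Philos. Soc. 93 (1983). See also *Sketches of an Elephant*, C5.4.
- [L] J. Lurie, *Tannaka duality for geometric stacks*, arXiv:math/0412266.
- [MM] S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
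- [P] L. Poinsot, *Hilbertian Frobenius algebras*, arXiv:2003.04149.
- [T] G. Trentinaglia, *A Tannaka theorem for proper Lie groupoids*, arXiv:0809.4423.
- [V] J. Vicary, *Categorical formulation of quantum algebras*, arXiv:0805.0432.
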